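# Recovery of a Diffusion Coefficient without a Smoothness Prior in Elliptic and Parabolic Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error analyses of finite element and neural network methods for identifying a diffusion coefficient from one internal measurement rely on a smoothness prior. We ask whether this prior is needed, and find opposite answers for stationary and transient data. In the elliptic problem in dimension $d\ge2$, no reconstruction method converges for all continuous coefficients. Moreover, output least squares with an $L^2$ penalty can fail even for a constant coefficient. In the parabolic problem, driven for instance by a uniform source or by a well outside the observed region, the same scheme converges strongly in the observed region for every bounded measurable coefficient, in every dimension. This holds for the fully discrete hybrid neural network–finite element method, with lowest order quadrature and networks of any size. A logarithmic error bound holds under any positive amount of Sobolev regularity.

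## 1. Introduction

This paper concerns the recovery of a diffusion coefficient about which nothing is known except upper and lower bounds. Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz polyhedron, let $0<c_0<c_1$, and set
$$\mathcal A=\{q\in L^\infty(\Omega):\ c_0\le q\le c_1\ \text{a.e.}\}.$$
We write $u(q)$ for the solution of the elliptic problem
$$-\nabla\cdot(q\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{1.1}$$
or of the parabolic problem
$$\partial_tu-\nabla\cdot(q\nabla u)=f\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0.\tag{1.2}$$
For (1.1), the state is observed in $\omega=\Omega$ and the data space is $Y=L^2(\Omega)$. For (1.2), it is observed in a nonempty open set $\omega\subset\Omega$ during a time window $(T_0,T)$, with $0\le T_0<T$, and $Y=L^2(\omega\times(T_0,T))$. Let $F(q)\in Y$ be the observed part of $u(q)$. The task is to recover $q^\dagger\in\mathcal A$ in $\omega$ from data $z^\delta$ with $\|z^\delta-F(q^\dagger)\|_Y\le\delta$.

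Berg and Nyström [4] proposed to represent the coefficient by a neural network (NN) and the state by the finite element method (FEM). Cen, Jin, Quan and Zhou [6] proved error bounds for this hybrid approach. They use an $H^1$ penalty and assume $q^\dagger\in W^{2,p}(\Omega)$, data on all of $\Omega$, and a positivity condition on the state. They also point out [6, Remark 3.1] the difficulty with the plain $L^2$ penalty: minimizing sequences may oscillate and homogenize to a matrix. This leaves two questions. Does the $L^2$-penalized scheme recover the coefficient? Can any method do without a smoothness prior?

We answer these questions with three results.

1. For (1.1) with $d\ge2$, the $L^2$-penalized scheme does not converge to $q^\dagger$, even weakly, if $u(q^\dagger)$ has a nondegenerate critical point whose Hessian is not a multiple of the identity (Theorem 3.1). This already happens for a constant coefficient on a rectangle.
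2. For (1.1) with $d\ge2$ and a smooth source, every method that recovers all smooth coefficients fails on a residual set of continuous coefficients (Theorem 3.2). The method may be an arbitrary family of maps, for example trained networks.
3. For (1.2), under a condition on the experiment alone (Assumption 4.1), the $L^2$-penalized scheme converges in $L^2(\omega)$ for **every** $q^\dagger\in\mathcal A$ and every $d\ge1$ (Theorem 4.2). No regularity of $q^\dagger$ and no positivity condition of the type in [6] is assumed. The error bound depends on the networks only through their approximation error.

Both sides of the dichotomy come from homogenization. With stationary data, a fine laminate can redirect the flux at little cost while leaving the state unchanged. Transient data, in contrast, force the local averages of every competing coefficient to be at least $q^\dagger$, up to a small error (Theorem 4.1). Thus $q^\dagger$ is the smallest coefficient compatible with the data, and the $L^2$ penalty selects it.

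We next describe earlier work. Finite element error bounds go back to Falk [9]; see [19, 13] and the survey [7]. They all require a differentiable coefficient. Bonito et al. [5] proved Hölder stability for (1.1) in $H^s$ for certain $s<1$, and asked whether some source makes $q\mapsto u(q)$ injective on $\mathcal A$. See [3, 18] for other identifiability results. For smooth sources, Theorem 3.2 excludes convergent reconstruction on $\mathcal A$ whether or not injectivity holds. The closest work on the $L^2$ penalty is by Deckelnick and Hinze [8]. They treat matrix coefficients in (1.1) and prove convergence to the matrix of minimal norm that fits the data, which need not be the true one. Rondi [16] discusses instabilities caused by homogenization for boundary data. To our knowledge, neither the impossibility result for (1.1) nor a convergence theorem for (1.2) on all of $\mathcal A$ was previously available.

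Several tools are classical. We use the lamination formula of Murat and Tartar [15, 2]. The link between regularizability and Baire category is due to Vinokurov [20]. The parabolic analysis combines Agmon's energy identity [1], the Euclidean Li–Yau inequality [14], and finite element superapproximation. Its outcome is a variational source condition in the sense of [11].

Section 2 describes the scheme. Sections 3 and 4 treat the elliptic and parabolic problems. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$. The constant $c$ may depend on the problem data and the shape regularity of the mesh. It never depends on the discretization parameters, the noise level or the regularization parameter.

## 2. Preliminaries

### 2.1 Neural networks

Let $q_\theta$ be a tanh network whose parameter $\theta$ ranges over a compact set $\Theta$. As in [6], the bounds are enforced by $P_{\mathcal A}v=\min(\max(c_0,v),c_1)$.

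On a simplicial mesh of size $h$, let $\Pi_hv$ be the piecewise constant function given on each simplex by the mean of the vertex values of $v$. For linear elements, assembling the stiffness matrix of $v$ by the vertex quadrature rule gives the exact stiffness matrix of $\Pi_hv$. Exact integration and vertex quadrature therefore correspond to the trial sets
$$\mathcal Q=\{P_{\mathcal A}q_\theta:\theta\in\Theta\}\qquad\text{and}\qquad\mathcal Q=\{\Pi_hP_{\mathcal A}q_\theta:\theta\in\Theta\}.$$
Both are subsets of $\mathcal A$ that are compact in $L^2(\Omega)$.

We call a sequence of discretizations *refining* if the mesh size $h$ and the time step $\tau$ tend to zero and $\operatorname{dist}_{L^2}(q,\mathcal Q)\to0$ for each $q\in\mathcal A$. The last property holds for increasing network classes whose union is dense in $C(\overline\Omega)$, and such classes exist by [12]. Nothing else about $\mathcal Q$ is used, so finite element trial sets are covered as well.

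### 2.2 Galerkin FEM

Let $X_h\subset H_0^1(\Omega)$ be the linear finite element space on a shape regular mesh, and let $P_h$ be the $L^2$ projection onto $X_h$. The form $(q\nabla\cdot,\nabla\cdot)$ defines positive self-adjoint operators $A=A(q)$ on $L^2(\Omega)$ and $A_h=A_h(q)$ on $X_h$. For (1.1), with $f\in L^2(\Omega)$, set $F_h(q)=A_h^{-1}P_hf$.

For (1.2), we take $f=\mu(t)g(x)$, where $\mu$ has bounded variation on $[0,T]$ and $g,u_0\in L^2(\Omega)$. Then
$$u(q)(t)=e^{-tA}u_0+\phi_t(A)g,\qquad \phi_t(\sigma)=\int_0^te^{-\sigma(t-t')}\mu(t')\,dt'.\tag{2.1}$$
Let $u_h(q)$ be given by the same formula with $A_h$, $P_hu_0$ and $P_hg$. The backward Euler solution is defined by $U^0=P_hu_0$ and
$$\tau^{-1}(U^n-U^{n-1})+A_hU^n=\mu(t_n)P_hg,\qquad t_n=n\tau.$$
Set $U(t)=U^n$ on $(t_{n-1},t_n]$, and let $F_h(q)$ be the restriction of $U$ to $\omega\times(T_0,T)$. Uniformly in $q\in\mathcal A$,
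$$\|F_h(q)-u_h(q)\|_Y\le c\tau^{1/2}.\tag{2.2}$$
Indeed, diagonalizing $A_h$ reduces (2.2) to two scalar estimates, uniform in $\sigma\ge0$. First, $|(1+\tau\sigma)^{-n}-e^{-\sigma t}|\le c/n$ on $(t_{n-1},t_n]$. Second, $\partial_t\phi_t(\sigma)$ has uniformly bounded supremum and total variation in $t$. Summing the truncation errors therefore gives an error $O(\tau)$ for the source term.

### 2.3 The regularized problem and its hybrid approximation

For $\gamma>0$, let $q^*$ be any solution of
$$\min_{q\in\mathcal Q}\ \|F_h(q)-z^\delta\|_Y^2+\gamma\|q\|_\omega^2.\tag{2.3}$$
A minimizer exists by compactness. We measure the discretization error by
$$\rho(q)=\min_{p\in\mathcal Q}\Big(\|F_h(p)-F(q)\|_Y+\big|\|p\|_\omega^2-\|q\|_\omega^2\big|\Big),\qquad \rho=\sup_{q\in\mathcal A}\rho(q).$$
The minimizing property gives, for every $q\in\mathcal A$,
$$\|F_h(q^*)-z^\delta\|_Y^2+\gamma\|q^*\|_\omega^2\le\big(\|F(q)-z^\delta\|_Y+\rho(q)\big)^2+\gamma\big(\|q\|_\omega^2+\rho(q)\big).\tag{2.4}$$

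**Lemma 2.1.** *Along every refining sequence, $\rho\to0$.*

*Proof.* Fix $q\in\mathcal A$ and choose $p\in\mathcal Q$ with $p\to q$ in $L^2(\Omega)$. For $\lambda\ge0$ and $v\in L^2(\Omega)$, let $y=(A(q)+\lambda)^{-1}v$. The energy estimate and dominated convergence give
$$\|(A_h(p)+\lambda)^{-1}P_hv-y\|_{H^1}\le c\inf_{\varphi_h\in X_h}\|y-\varphi_h\|_{H^1}+c\|(p-q)\nabla y\|\to0.$$
By the Stone–Weierstrass theorem, $\psi(A_h(p))P_hv\to\psi(A(q))v$ for every $\psi\in C_0([0,\infty))$. With (2.1) and (2.2), this shows $F_h(p)\to F(q)$ in both problems. Hence $\rho(q)\to0$.

The pairs $(F(q),\|q\|_\omega^2)$, $q\in\mathcal A$, form a precompact subset of $Y\times\mathbb R$, by the Rellich and Aubin–Lions theorems. The quantity $\rho(q)$ is a 1-Lipschitz function of this pair. The convergence is therefore uniform. ∎

We consider the usual parameter choice along a refining sequence:
$$\delta\to0,\qquad\gamma\to0,\qquad(\delta+\rho)^2/\gamma\to0.\tag{2.5}$$
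By Lemma 2.1, the choice $\gamma=\delta+\rho$ is admissible, and it does not depend on $q^\dagger$.

## 3. Elliptic inverse problem

In this section $d\ge2$. We work in the Baire space
$$\mathcal X=\{q\in C(\overline\Omega):\ c_0<q<c_1\text{ on }\overline\Omega\},$$
equipped with the uniform norm.

### 3.1 Redirecting the flux by laminates

We recall two facts on H-convergence [15; 2, Chapter 1]. It is local, and it implies $L^2$ convergence of the solutions of (1.1). Moreover, layers with unit normal $n$ that take the values $a\pm\sigma$ in equal proportions H-converge, as their thickness tends to zero, to $aI-(\sigma^2/a)\,n\otimes n$.

**Lemma 3.1.** *Let $q_0\in\mathcal X$, $u\in H_0^1(\Omega)$ and $H\in C_c(\Omega;\mathbb R^d)$ satisfy $-\nabla\cdot(q_0\nabla u+H)=f$. Suppose that $u$ is $C^1$ with $\nabla u\ne0$ near $\operatorname{supp}H$. On this support write*
$$e=\frac{\nabla u}{|\nabla u|},\qquad \frac H{|\nabla u|}=\alpha e+\beta e',\qquad e'\perp e,\quad|e'|=1,\quad\beta\ge0,$$
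*and set $\alpha=\beta=0$ elsewhere. Let $a=q_0+\alpha+\beta$ and $\epsilon=\sup(|\alpha|+\beta)$. If $\epsilon>0$ is below a threshold depending only on $q_0$, there are $q_j\in\mathcal X$ with*
$$\|q_j-q_0\|_{L^\infty}\le c\sqrt\epsilon,\qquad \|u(q_j)-u\|\to0,\qquad\|q_j\|^2\to\int_\Omega(a^2+2a\beta)\,dx.$$

*Proof.* Set $n=(e-e')/\sqrt2$, $\sigma=\sqrt{2a\beta}$ and $\Sigma=aI-2\beta\,n\otimes n$. The matrix $\Sigma$ is continuous, and
$$\Sigma e=(q_0+\alpha)e+\beta e'.$$
Thus $\Sigma\nabla u=q_0\nabla u+H$, so $u$ solves (1.1) with coefficient $\Sigma$.

Freeze $a$, $\sigma$ and $n$ on the cubes of a fine grid, and place in each cube a laminate with values $a\pm\sigma$ and normal $n$. Its H-limit is the frozen value of $\Sigma$, and its mean square is the frozen value of $a^2+2a\beta$. Refining first the layers and then the grid gives measurable coefficients with the three stated properties. Finally, mollify their differences from $q_0$. This preserves the properties, since $q\mapsto u(q)$ is continuous on $\mathcal A$ in the $L^2$ topology. ∎

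### 3.2 Failure of the $L^2$ penalty

**Theorem 3.1.** *Let $q^\dagger\in\mathcal X$. Suppose that $u^\dagger=u(q^\dagger)$ is $C^2$ near a critical point $x_0\in\Omega$, and that $B=D^2u^\dagger(x_0)$ is invertible and not a multiple of the identity. Then there is $b>0$ such that, under (2.5),*
$$\limsup\|q^*\|^2\le\|q^\dagger\|^2-b.$$
*In particular, no subsequence of the minimizers converges to $q^\dagger$, even weakly in $L^2(\Omega)$.*

*Proof.* For $x\ne x_0$ near $x_0$, let $e=\nabla u^\dagger/|\nabla u^\dagger|$ and define
$$\ell(x,p)=\frac{q^\dagger(x)}{|\nabla u^\dagger(x)|}\Big(p\cdot e+2|p-(p\cdot e)e|\Big),\qquad p\in\mathbb R^d.$$
This function is continuous, and it is convex and positively 1-homogeneous in $p$.

We first find a closed curve of negative $\ell$-length. Let $\ell_0(y,p)$ be the same expression with $q^\dagger$ replaced by $1$ and $\nabla u^\dagger$ by $By$. The $\ell_0$-length of a curve is invariant under dilations about the origin.

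Choose orthonormal eigenvectors $e_1,e_2$ of $B$ whose eigenvalues satisfy $1/b_1<1/b_2$. Let $\Gamma_0$ run from $e_1$ to $Le_1$ along the axis, then to $Le_2$ along a quarter circle, then to $e_2$ along the axis, and back to $e_1$ along a quarter circle. Its $\ell_0$-length is
$$(1/b_1-1/b_2)\log L+C,$$
where the contribution $C$ of the two arcs does not depend on $L$. Fix $L$ so large that this is negative. As $\varrho\to0$, the $\ell$-length of $\Gamma=x_0+\varrho\Gamma_0$ tends to $q^\dagger(x_0)$ times this number. Fix $\varrho$ so small that $\int_0^1\ell(\Gamma,\Gamma')\,dt<0$.

With a nonnegative mollifier $\varphi_r$, set
$$H_0(x)=\int_0^1\varphi_r(x-\Gamma(t))\,\Gamma'(t)\,dt.$$
This field is divergence free because $\Gamma$ is closed. By convexity and homogeneity,
$$\mathcal L:=\int\ell(x,H_0(x))\,dx\le\int_0^1\!\!\int\varphi_r(x-\Gamma(t))\,\ell(x,\Gamma'(t))\,dx\,dt.$$
The right side is negative for small $r$. Fix such an $r$.

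Apply Lemma 3.1 with $q_0=q^\dagger$, $u=u^\dagger$ and $H=tH_0$. Since
$$a^2+2a\beta=(q^\dagger)^2+2q^\dagger(\alpha+2\beta)+O(t^2),$$
we obtain $u(q_j)\to u^\dagger$ and $\|q_j\|^2\to\|q^\dagger\|^2+2t\mathcal L+O(t^2)$. For a small fixed $t>0$, this limit equals $\|q^\dagger\|^2-b$ with $b>0$. Taking $q=q_j$ in (2.4) and letting $j\to\infty$ gives
$$\|q^*\|^2\le\|q^\dagger\|^2-b+\rho+(\delta+\rho)^2/\gamma.$$
The first assertion follows from (2.5), and the second from weak lower semicontinuity of the norm. ∎

**Example 3.1.** Let $\Omega=(0,1)\times(0,2)$, let $q^\dagger\in(c_0,c_1)$ be constant, and let $f=\sin(\pi x_1)\sin(\pi x_2/2)$. Then $u^\dagger$ is a multiple of $f$, and its Hessian at the center is a nonzero multiple of $\operatorname{diag}(4,1)$. The scheme therefore fails to recover a constant coefficient, even from exact data.

### 3.3 Nonexistence of a convergent method

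**Assumption 3.1.** $f\in C^\infty(\Omega)\cap L^\infty(\Omega)$ and $f\not\equiv0$.

For $q\in\mathcal X$, set
$$m(q)=\|\min(q-c_0,c_1-q)\|_{L^2(\{f\ne0\})}>0.$$
The next lemma produces a coefficient far from $q_0$ whose data can be imitated to any accuracy by coefficients close to $q_0$.

**Lemma 3.2.** *Let Assumption 3.1 hold, let $q_0\in\mathcal X\cap C^\infty(\overline\Omega)$, and let $r>0$. There are $\tilde q\in\mathcal X\cap C^\infty(\overline\Omega)$ and $q_j\in\mathcal X$ such that*
$$\|\tilde q-q_0\|\ge\tfrac12m(q_0),\qquad\|q_j-q_0\|_{L^\infty}\le r,\qquad\|u(q_j)-u(\tilde q)\|\to0.$$

*Proof.* The function $u=u(q_0)$ is smooth in $\Omega$. On $\{\nabla u=0\}$ we have $D^2u=0$ a.e., and hence $f=0$ a.e. Near any point where $\nabla u\ne0$, the flow box theorem gives a smooth function $y$ with
$$\nabla y\ne0,\qquad\nabla y\cdot\nabla u=0.$$
By Vitali's covering theorem, such a $y$ exists on a finite union $D$ of disjoint balls that covers $\{\nabla u\ne0\}$ up to an arbitrarily small measure and on which $\nabla u\neq0$. We can thus choose $\chi\in C_c^\infty(D)$ with
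$$0\le\chi<\min(q_0-c_0,c_1-q_0),\qquad\|\chi\|\ge\tfrac34m(q_0).$$
Set $\tilde q=q_0+\chi\cos(ky)$. As $k\to\infty$, $\|\tilde q-q_0\|\to\|\chi\|/\sqrt2>m(q_0)/2$. The constants below do not depend on $k$.

The antisymmetric matrix
$$S=\chi\,|\nabla y|^{-2}(\nabla u\otimes\nabla y-\nabla y\otimes\nabla u)$$
satisfies $S\nabla y=\chi\nabla u$. The row-wise divergence of $k^{-1}\sin(ky)S$ is divergence free. Therefore
$$\nabla\cdot(\chi\cos(ky)\nabla u)=\nabla\cdot H_k,\qquad H_k=-k^{-1}\sin(ky)\,\nabla\cdot S.$$
Here $\|H_k\|_{L^\infty}\le c/k$ and $\|\nabla\cdot H_k\|_{L^\infty}\le c$.

The difference $v=u(\tilde q)-u\in H_0^1(\Omega)$ solves $\nabla\cdot(\tilde q\nabla v)=-\nabla\cdot H_k$. The De Giorgi–Nash estimates [10, Theorems 8.16 and 8.24] give $\|v\|_{C^\vartheta}\le c/k$ near $\operatorname{supp}\chi$, with $\vartheta\in(0,1)$ independent of $k$. After rescaling a ball of radius $1/k$ to unit size, $\tilde q$ is uniformly Lipschitz. The interior gradient estimate [10, Theorem 8.32] then gives, for $x\in\operatorname{supp}\chi$,
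$$|\nabla v(x)|\le ck\operatorname*{osc}_{B_{1/k}(x)}v+ck^{-1}\|\nabla\cdot H_k\|_{L^\infty}\le ck^{-\vartheta}.$$
In particular, $|\nabla u(\tilde q)|$ is bounded below on $\operatorname{supp}\chi$, uniformly for large $k$. Moreover,
$$-\nabla\cdot\big(q_0\nabla u(\tilde q)+H\big)=f,\qquad H=H_k+\chi\cos(ky)\nabla v.$$
Lemma 3.1 applies with $\epsilon\le ck^{-\vartheta}$, and it remains to take $k$ large. ∎

**Theorem 3.2.** *Let Assumption 3.1 hold. Let $\mathcal R_\delta:L^2(\Omega)\to L^2(\Omega)$, $\delta>0$, be arbitrary maps such that $\mathcal R_\delta u(q)\to q$ as $\delta\to0$ for every $q\in\mathcal X\cap C^\infty(\overline\Omega)$. Then for all $q^\dagger$ in a residual subset of $\mathcal X$,*
$$\limsup_{\delta\to0}\ \sup_{\|z-u(q^\dagger)\|\le\delta}\|\mathcal R_\delta z-q^\dagger\|\ge\tfrac14m(q^\dagger).$$
*Consequently, no reconstruction method converges for all continuous coefficients.*

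*Proof.* Let $E_i$ be the set of $q\in\mathcal X$ such that
$$\|\mathcal R_\delta z-q\|\le m(q)/4\quad\text{whenever }\delta\le1/i\text{ and }\|z-u(q)\|<\delta.$$
Since $u$ and $m$ are continuous, $E_i$ is closed in $\mathcal X$. The asserted inequality holds outside $\bigcup_iE_i$. It thus suffices to show that each $E_i$ has empty interior.

Otherwise $E_i$ contains a ball centered at a smooth $q_0$. Apply Lemma 3.2 with $r$ smaller than the radius of this ball, and set $z=u(\tilde q)$. For $\delta\le1/i$ and large $j$, we have $q_j\in E_i$ and $\|z-u(q_j)\|<\delta$. Hence
$$\|\mathcal R_\delta z-q_0\|\le\tfrac14m(q_j)+cr\le\tfrac14m(q_0)+cr.$$
Since $\tilde q$ is smooth, $\mathcal R_\delta z\to\tilde q$ as $\delta\to0$. It follows that $m(q_0)/2\le m(q_0)/4+cr$, which is false for small $r$. ∎

## 4. Parabolic inverse problem

In this section $d\ge1$ is arbitrary.

### 4.1 The problem data and the resolvent

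**Assumption 4.1.** We have $g\not\equiv0$, and there is a constant $\kappa\ge0$ such that $g\le\kappa$ in $\Omega$ and $g=\kappa$ in $\omega$. In addition, one of the following holds.

- (a) $u_0=0$ and $\mu$ is a nonzero polynomial.
- (b) $u_0\in L^2(\Omega)$ is arbitrary, $\mu=0$ on $(0,t_0)$ for some $t_0>T_0$, and $\mu$ is not a.e. zero on $(0,T)$.

The choice $g\equiv1$ is allowed for every $\omega$, including $\omega=\Omega$. The choice $\kappa=0$ describes a well outside $\omega$, and the sign of $g$ can be absorbed into $\mu$. Case (a) covers the source $f=10t$ and the late observation window used in [6, Example 5.2], for a system initially at rest. In case (b), the source is switched on during the observation.

The following stronger condition is used only for the convergence rate. Let $\omega_r=\{x\in\omega:\operatorname{dist}(x,\partial\omega)>r\}$.

**Assumption 4.2.** We have $T_0=0$, $u_0=0$ and $\mu(t)=t^k$ for an integer $k\ge0$. The set $\omega$ is a connected Lipschitz domain, and for some $s\in(0,1]$,
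$$\|q^\dagger(\cdot+y)-q^\dagger\|_{L^2(\omega_{|y|})}\le c|y|^s\qquad\text{for all }y\in\mathbb R^d.$$

The last bound holds if $q^\dagger\in H^s(\omega)$. It holds with $s=1/2$ if $q^\dagger\in BV(\omega)$.

Fix $q^\dagger\in\mathcal A$, and let $q\in\mathcal A$ be any competitor. Let $\xi$ be a number such that
$$\|F_h(q)-F(q^\dagger)\|_Y+h+\tau^{1/2}\le\xi.\tag{4.1}$$
For $\lambda\ge1$, define
$$w=\kappa/\lambda-(A(q^\dagger)+\lambda)^{-1}g,\qquad W=\kappa/\lambda-(A_h(q)+\lambda)^{-1}P_hg.$$
Both functions are bounded in $H^1(\Omega)$, uniformly in $\lambda$, $q$ and $h$. They satisfy
$$(q^\dagger\nabla w,\nabla\varphi)+\lambda(w,\varphi)=(\kappa-g,\varphi),\qquad(q\nabla W,\nabla\varphi_h)+\lambda(W,\varphi_h)=(\kappa-g,\varphi_h)\tag{4.2}$$
for all $\varphi\in H_0^1(\Omega)$ and $\varphi_h\in X_h$.

The function $w$ is a nontrivial supersolution with nonnegative boundary values. By the maximum principle and the weak Harnack inequality [10, Theorem 8.18], it is positive in $\Omega$. In $\omega$ it is a continuous solution of $\nabla\cdot(q^\dagger\nabla w)=\lambda w$.

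**Lemma 4.1.** *Let Assumption 4.1 hold. For all $\lambda\ge1$ and $\epsilon>0$, there is a constant $c_{\lambda,\epsilon}$ such that*
$$\|W-w\|_\omega\le c_{\lambda,\epsilon}\,\xi+\epsilon.$$
*If Assumption 4.2 also holds, then $\|W-w\|_\omega\le c\lambda^{k+1}(\xi+e^{-\lambda T/2})$.*

*Proof.* By (2.2), $\|u_h(q)-u(q^\dagger)\|_Y\le c\xi$. For $b\in L^2(T_0,T)$, define two functions in $C_0=C_0([0,\infty))$ by
$$\psi_1^b(\sigma)=\int_{T_0}^Tb(t)e^{-\sigma t}\,dt,\qquad\psi_2^b(\sigma)=\int_{T_0}^Tb(t)\phi_t(\sigma)\,dt.$$
We claim that the functions $\psi_2^b$ are dense in $C_0$ in case (a), and that the pairs $(\psi_1^b,\psi_2^b)$ are dense in $C_0\times C_0$ in case (b).

Let the finite measures $(\nu_1,\nu_2)$ annihilate these pairs, with $\nu_1=0$ in case (a). Their Laplace transforms $\hat\nu_i$ are bounded and analytic for $t>0$, and
$$\hat\nu_1+\mu*\hat\nu_2=0\quad\text{on }(T_0,T).$$
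In case (a), $\mu*\hat\nu_2$ is analytic for $t>0$. In case (b), $\hat\nu_1$ vanishes on $(T_0,t_0)$, so $\nu_1=0$. In both cases we conclude that $\mu*\hat\nu_2=0$ on $(0,T)$.

Titchmarsh's theorem [17] states that the two factors then vanish a.e. on intervals $(0,T_1)$ and $(0,T_2)$ with $T_1+T_2\ge T$. Since $\mu$ is not a.e. zero, $\hat\nu_2$ vanishes on an interval. Thus $\nu_2=0$, and the claim follows from the Hahn–Banach theorem.

Now choose $b$ so that $\psi_2^b$ is uniformly close to $(\sigma+\lambda)^{-1}$ and, in case (b), $\psi_1^b$ is uniformly small. By (2.1) and the spectral theorem, we can arrange
$$\Big\|w-W-\int_{T_0}^Tb(t)\big(u_h(q)-u(q^\dagger)\big)(t)\,dt\Big\|\le\epsilon,$$
with $b$ independent of $q$ and $h$. This proves the first bound.

Under Assumption 4.2, extend the solutions to all $t>0$ by (2.1). Then
$$w-W=\frac{\lambda^{k+1}}{k!}\int_0^\infty e^{-\lambda t}\big(u_h(q)-u(q^\dagger)\big)(t)\,dt.$$
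Both solutions have $L^2$ norm at most $ct^{k+1}$. Splitting the integral at $T$ gives the second bound. ∎

### 4.2 Two local estimates

The first estimate is a discrete form of Agmon's inequality. It needs no regularity of the competitor $q$.

**Lemma 4.2.** *If $\zeta\in C_c^\infty(\omega_h)$, then*
$$\lambda\int\zeta^2w^2\,dx\le\int q\,w^2|\nabla\zeta|^2\,dx+c\lambda\|\zeta\|_{W^{2,\infty}}^2\big(h+\|W-w\|_\omega\big).$$

*Proof.* Let $\varphi_h\in X_h$ be the nodal interpolant of $\zeta^2W$. It is supported in $\omega$, where $g=\kappa$. Since $W$ is affine on each simplex, the $W^{2,\infty}$ interpolation estimate and the equivalence of norms on affine functions give
$$\|\zeta^2W-\varphi_h\|_{H^1}\le ch\|\zeta\|_{W^{2,\infty}}^2\|W\|_{H^1}.$$
Use $\varphi_h$ in (4.2), together with the identity
$$\nabla W\cdot\nabla(\zeta^2W)=|\nabla(\zeta W)|^2-W^2|\nabla\zeta|^2.$$
Dropping the nonnegative term, we obtain
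$$\lambda\int\zeta^2W^2\,dx\le\int qW^2|\nabla\zeta|^2\,dx+c\lambda h\|\zeta\|_{W^{2,\infty}}^2.$$
The assertion follows from $\|W^2-w^2\|_{L^1(\omega)}\le c\|W-w\|_\omega$. ∎

A positive entire solution of $\Delta v=v$ satisfies $|\nabla v|\le v$. The second estimate is an approximate version of this bound for a measurable coefficient that is close to $1$ in $L^2$. It is essential that the leading constant remains $1$.

**Lemma 4.3.** *Let $\Lambda\ge1$. There are $M\ge2$, $\varepsilon_0>0$ and $c$, depending only on $d$ and $\Lambda$, with the following property. Let $\Lambda^{-1}\le a\le\Lambda$ be measurable, let $v>0$ solve $\nabla\cdot(a\nabla v)=v$ in $B_{MR}$, and suppose that*
$$\varepsilon:=R^{-1}+R\,\|a-1\|_{L^2(B_{MR})}\le\varepsilon_0.$$
*Then there is a smooth function $V>0$ such that, in $B_R$,*
$$c^{-1}\le\frac vV\le c,\qquad|\nabla V|^2\le(1+c\varepsilon)V^2,\qquad|D^2V|\le cV,$$
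*and*
$$\int_{B_R}\Big|\frac{v^2}{V^2}-1\Big|\,dx\le c\varepsilon|B_R|.$$

*Proof.* Let $\nu=\|a-1\|_{L^2(B_{MR})}$ and $B'=B_{(M-1)R+1}$, and tile $\mathbb R^d$ by unit cubes $Q$. For small $\varepsilon_0$, the radius $R$ is large. The Harnack inequality [10, Theorem 8.20] and Caccioppoli's inequality then give
$$\|\nabla v\|_{L^2(Q)}+\sup_Qv\le c\inf_Qv,\qquad v(y)\le ce^{b|x-y|}v(x)\tag{4.3}$$
for all cubes meeting $B'$ and all $x,y\in B'$. The number $b>0$ depends only on $d$ and $\Lambda$. We take $M=8b+11$.

Choose a cutoff $0\le\chi\le1$ supported in $B'$, equal to $1$ on $B_{(M-1)R}$, with $|\nabla\chi|\le c$. Then
$$\Delta(\chi v)-\chi v=\nabla\cdot H+S,$$
where
$$H=\chi(1-a)\nabla v,\qquad S=\nabla\cdot(v\nabla\chi)+a\nabla v\cdot\nabla\chi.$$
By (4.3) and the Cauchy–Schwarz inequality,
$$\int_Q|H|\,dx\le c\nu\inf_Qv.\tag{4.4}$$
Let $G_t$ be the heat kernel of $\mathbb R^d$, and set $V_t=e^{-t}G_t*(\chi v)$. Then
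$$\partial_tV_t=\Delta V_t-V_t=e^{-t}G_t*(\nabla\cdot H+S).\tag{4.5}$$
We use the Gaussian bound
$$G_t(z)+|\nabla G_t(z)|\le ce^{-|z|^2/(8t)}\le ce^{-(b+1)|z|}\qquad\text{for }|z|\ge\max\{1,8(b+1)t\}.\tag{4.6}$$

Let $x\in B_R$ and $0<t\le R$. The support of $S$ is at distance at least $8(b+1)R$ from $x$. By (4.3) and (4.6),
$$|G_t*S|(x)\le cR^de^{-R}v(x)\le cR^{-2}v(x).\tag{4.7}$$

Now let $1\le t\le R$. The cubes within distance $8(b+1)t$ of $x$ lie in $\{\chi=1\}$ and satisfy
$$\sup_Q|\nabla G_t(x-\cdot)|\le c\inf_QG_t(x-\cdot).$$
By (4.4), they contribute at most $c\nu V_t(x)$ to $e^{-t}(|\nabla G_t|*|H|)(x)$. By (4.3), (4.4) and (4.6), the remaining cubes contribute at most $c\nu v(x)$. Hence
$$|\partial_tV_t|\le c\nu V_t+c(\nu+R^{-2})v\qquad\text{in }B_R,\quad1\le t\le R.\tag{4.8}$$

By (4.3), $V_1$ is comparable to $v$ in $B_R$. Since $R\nu\le1$, Gronwall's inequality gives $|V_R-V_1|\le c\varepsilon v$. For small $\varepsilon_0$, the function $V=V_R$ is therefore comparable to $v$ as well. Then (4.5) and (4.8) yield
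$$\Delta V\le(1+c\varepsilon)V\quad\text{in }B_R.$$

Let $\mathbb E$ denote the mean over $y$ for the probability density proportional to $G_R(x-y)(\chi v)(y)$. Differentiating the Gaussian and applying Jensen's inequality gives the Li–Yau inequality
$$\frac{|\nabla V|^2}{V^2}=\Big|\mathbb E\,\frac{x-y}{2R}\Big|^2\le\mathbb E\,\frac{|x-y|^2}{4R^2}=\frac{\Delta V}V+\frac d{2R}\le1+c\varepsilon.$$
The same computation gives $|D^2V|/V\le c\,\mathbb E|x-y|^2/R^2+c/R\le c$.

It remains to compare $V_1$ with $v$. For $0<t\le1$, we have $\int|\nabla G_t(z)|e^{b|z|}\,dz\le ct^{-1/2}$. Thus (4.3) and (4.4) imply
$$\int_{B_R}\frac{|\nabla G_t|*|H|}v\,dx\le ct^{-1/2}\int_{B'}\frac{|H|}v\,dy\le ct^{-1/2}\nu|B_R|.$$
Integrating (4.5) over $t\in(0,1)$ and using (4.7), we obtain $\int_{B_R}|V_1/v-1|\,dx\le c\varepsilon|B_R|$. The last assertion follows from $|V-V_1|\le c\varepsilon v$ and the comparability of $V$ and $v$. ∎

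### 4.3 Error analysis

The key step is a one-sided stability estimate that is uniform over all measurable competitors.

**Theorem 4.1.** *Let Assumption 4.1 hold and let $q^\dagger\in\mathcal A$. There is a nondecreasing function $\Psi$, with $\Psi(\xi)\to0$ as $\xi\to0$, such that (4.1) implies*
$$\int_\omega q^\dagger(q^\dagger-q)\,dx\le\Psi(\xi)$$
*for all $q\in\mathcal A$, $h$ and $\tau$. If Assumption 4.2 also holds, then $\Psi(\xi)\le c|\log\xi|^{-s/(d+4+2s)}$ for small $\xi$.*

*Proof.* Define
$$\mathsf m(r)=|\omega\setminus\omega_r|+\sup_{|y|\le r}\|q^\dagger(\cdot+y)-q^\dagger\|_{L^2(\omega_r)}.$$
By continuity of translations, $\mathsf m(r)\to0$ as $r\to0$.

Take $M$ from Lemma 4.3 with $\Lambda=c_1/c_0$. Let $r\ge h$ be small, and let $\lambda\ge1$ satisfy $R:=r\sqrt\lambda\ge1$. Set
$$D=\omega_{Mr},\qquad\underline w=\inf_{\omega_r}w>0,\qquad E=\lambda^{2+d/2}\,\underline w^{-2}\big(h+\|W-w\|_\omega\big).$$
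Fix a radial $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and let $\varphi_r=r^{-d}\chi^2(\cdot/r)$.

*Step 1: a local comparison.* For $x_0\in D$, let
$$o(x_0)^2=\frac1{|B_{Mr}|}\int_{B_{Mr}(x_0)}|q^\dagger-q^\dagger(x_0)|^2\,dx,\qquad\varepsilon(x_0)=R^{-1}+R^{1+d/2}o(x_0).$$
We claim that for a.e. $x_0\in D$,
$$q^\dagger(x_0)\le(\varphi_r*q)(x_0)+c\varepsilon(x_0)+cE.\tag{4.9}$$
By the bounds on $q^\dagger$, we may assume that $\varepsilon=\varepsilon(x_0)$ is smaller than any fixed constant.

Let $a_0=q^\dagger(x_0)$ and $l=\sqrt{a_0/\lambda}$. Apply Lemma 4.3 to
$$v(y)=w(x_0+ly),\qquad a(y)=q^\dagger(x_0+ly)/a_0,$$
with radius $r/l$, which is comparable to $R$. In the original variables, we obtain a smooth $V$ that is comparable to $w$ on $B_r(x_0)$ and satisfies there
$$|\nabla V|^2\le(1+c\varepsilon)\frac\lambda{a_0}V^2,\qquad|D^2V|\le c\lambda V,\qquad r^{-d}\int_{B_r(x_0)}\Big|\frac{w^2}{V^2}-1\Big|\,dx\le c\varepsilon.$$

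Set $\chi_r=r^{-d/2}\chi((\cdot-x_0)/r)$ and $\zeta=\chi_r/(\sqrt\lambda\,V)$. Then
$$\lambda\int\zeta^2w^2\,dx=\int\chi_r^2\frac{w^2}{V^2}\,dx\ge1-c\varepsilon.$$
Since $\lambda^{-1/2}|\nabla\chi_r|\le cr^{-d/2}R^{-1}$, we also have
$$\int qw^2|\nabla\zeta|^2\,dx=\frac1\lambda\int q\,\frac{w^2}{V^2}\Big|\nabla\chi_r-\chi_r\frac{\nabla V}V\Big|^2dx\le\frac{(\varphi_r*q)(x_0)}{a_0}+c\varepsilon.$$
Finally, $r^{-1}\le\sqrt\lambda$ gives $\lambda\|\zeta\|_{W^{2,\infty}}^2\le c\lambda^{2+d/2}\underline w^{-2}$. Inserting these three bounds into Lemma 4.2 proves (4.9).

*Step 2: integration.* Fubini's theorem gives $\int_Do\,dx\le c\,\mathsf m(Mr)$. For $|y|\le r$, the sets $D$ and $D-y$ lie in $\omega$ and have equal measure. Their symmetric difference thus has measure at most $2|\omega\setminus D|$. Replacing $q^\dagger(x)$ by $q^\dagger(x-y)$ in the first integral below and changing variables, we find
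$$\Big|\int_Dq^\dagger(x)q(x-y)\,dx-\int_Dq^\dagger q\,dx\Big|\le c\,\mathsf m(Mr).$$
Multiply (4.9) by $q^\dagger(x_0)$ and integrate over $D$. The set $\omega\setminus D$ contributes at most $c\,\mathsf m(Mr)$, so
$$\int_\omega q^\dagger(q^\dagger-q)\,dx\le c\big(R^{-1}+R^{1+d/2}\,\mathsf m(Mr)+E\big).\tag{4.10}$$

Choose first $R$ large and then $r$ small. This fixes $\lambda$ and $\underline w$. By Lemma 4.1, $E\to0$ as $\xi\to0$, uniformly in $q$, $h$ and $\tau$. Let $\Psi(\xi)$ be the supremum of the positive part of the left side of (4.10) over all $q,h,\tau$ satisfying (4.1). We have shown that $\Psi(\xi)\to0$.

*Step 3: the rate.* Under Assumption 4.2, $\mathsf m(r)\le cr^s$. To bound $\underline w$ from below, write
$$w=\int_0^\infty e^{-\lambda t}p(t)\,dt,\qquad p(t)=\kappa-e^{-tA(q^\dagger)}g\ge0.$$
Fix a ball $B\Subset\omega$. The function $t\mapsto\int_Bp(t)\,dx$ is nonnegative and analytic for $t>0$. It is not identically zero, since $w>0$. Its integral over $(0,T/16)$ is therefore positive, and hence $\max_{\overline B}w\ge ce^{-\lambda T/16}$.

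Since $\omega$ is a connected Lipschitz domain and $r\ge\lambda^{-1/2}$, any point of $\omega_r$ can be joined to any point of $\overline B$ by a Harnack chain of $O(\sqrt\lambda)$ balls of radius at most $\lambda^{-1/2}$. The Harnack constant on these balls is independent of $\lambda$. Thus, for large $\lambda$,
$$\underline w\ge ce^{-\lambda T/16-c\sqrt\lambda}\ge ce^{-\lambda T/8}.$$
Now choose
$$\lambda=2|\log\xi|/T,\qquad R=\lambda^{s/(d+4+2s)},\qquad r=R/\sqrt\lambda.$$
For small $\xi$ we have $h\le r$, and Lemma 4.1 gives $E\le c\lambda^{k+3+d/2}\xi^{1/2}$. Also $R^{1+d/2}r^s=R^{-1}$. The right side of (4.10) is therefore at most $cR^{-1}$. ∎

We can now state the main convergence result.

**Theorem 4.2.** *Let Assumption 4.1 hold, let $q^\dagger\in\mathcal A$ be arbitrary, and let $q^*$ be any minimizer of (2.3). With $\eta=\delta+\rho(q^\dagger)+h+\tau^{1/2}+\gamma^{1/2}$,*
$$\|q^*-q^\dagger\|_\omega^2\le\rho(q^\dagger)+\frac{(\delta+\rho(q^\dagger))^2}\gamma+2\Psi(c\eta).\tag{4.11}$$
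*In particular, $q^*\to q^\dagger$ in $L^2(\omega)$ under (2.5).*

*If Assumption 4.2 also holds, $\gamma=\delta$ and $\rho(q^\dagger)+h+\tau\le\delta$, then for small $\delta$,*
$$\|q^*-q^\dagger\|_\omega\le c\,|\log\delta|^{-\frac s{2(d+4+2s)}}.$$

*Proof.* Taking $q=q^\dagger$ in (2.4) gives $\|F_h(q^*)-F(q^\dagger)\|_Y\le c\eta$ and
$$\|q^*\|_\omega^2-\|q^\dagger\|_\omega^2\le\rho(q^\dagger)+(\delta+\rho(q^\dagger))^2/\gamma.$$
Apply Theorem 4.1 to the last term in the identity
$$\|q^*-q^\dagger\|_\omega^2=\|q^*\|_\omega^2-\|q^\dagger\|_\omega^2+2\int_\omega q^\dagger(q^\dagger-q^*)\,dx.$$
This proves (4.11). Convergence follows from Lemma 2.1. For the rate, note that the stated parameters give $\eta\le c\delta^{1/2}$. ∎

**Remark 4.1.** The function $\Psi$ does not depend on $\mathcal Q$. Thus (4.11) holds with the vertex quadrature rule however deep or wide the networks are, the reconstruction being $\Pi_hP_{\mathcal A}q_\theta$. By comparison, the quadrature terms in the bounds of [6] grow with the depth, the width and the size of the weights.

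**Remark 4.2.** For $g\equiv1$ and $d\ge2$, Theorems 3.2 and 4.2 concern the same source. No method recovers all continuous coefficients from the steady state. Yet (2.3) recovers all measurable ones from any time window of the transient that starts at rest.

**Remark 4.3.** The condition on $g$ cannot simply be dropped. Take $u_0=0$ and $\omega=\Omega$, and let $g$ be the source in Example 3.1, so that $A(q^\dagger)g=\lambda_1g$. The coefficients $q_j$ in the proof of Theorem 3.1 satisfy $A(q_j)^{-1}g\to g/\lambda_1$. The spectral measures of $g$ for $A(q_j)$ therefore concentrate at $\lambda_1$. By (2.1), the parabolic data of $q_j$ converge to those of $q^\dagger$, and the scheme fails as in Theorem 3.1.

**Remark 4.4.** As in [6], the analysis concerns global minimizers and does not address training. Lemma 2.1 gives no explicit rate for $\rho$, and we do not claim that the logarithmic rate in Theorem 4.2 is optimal.
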